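\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\M}{\mathbf{M}}
\newcommand{\F}{\mathbf{F}_p}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\leg}[1]{\left(\frac{#1}{p}\right)}

\begin{document}

\begin{center}
{\bf Irrational Generalised Moonshine from Hecke Sums}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof that the Generalised Moonshine function of a Fricke
Monster element of prime order $p\geq 5$ and an independent commuting element
of order $p$ is a hauptmodul. An induction with twisted Hecke operators shows
that the function has the same expansion at every singular cusp. Two
congruences modulo $p$ then give the fixing groups found by Ivanov and Tuite
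for the Harada-Norton, Held and $M_{12}$ groups. For $L_3(3)$ we show that the
function is in fact rational, and we identify it.

Key Words: Generalised Moonshine, Hauptmoduls, Hecke Operators, Orbifolds.
\end{abstract}

\section{Introduction}

The Monster group $\M$ acts on the Moonshine Module of Frenkel, Lepowsky and
Meurman \cite{FLM}. The graded trace of each element is a hauptmodul for a
genus zero group, as predicted by Conway and Norton \cite{CN} and established
by Borcherds \cite{B}. Norton \cite{N} extended the prediction to commuting
pairs $g,h\in\M$: the trace of $h$ on the $g$-twisted sector, called a
Generalised Moonshine Function (GMF), should be a hauptmodul unless it is
constant.

Ivanov and Tuite studied this conjecture for Fricke elements $g$ of prime order
$p$ \cite{IT1,IT2}. In \cite{IT2} they treat GMFs with irrational coefficients
for $o(h)=p=5,7,11,13$. One prime at a time, they use character tables and
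orbifolding constraints to eliminate candidate symmetries until the surviving
ones identify all singular cusps. The constraints depend on the assumed
uniqueness of the Moonshine Module. H\"ohn \cite{H} later settled the Baby
Monster case, and Carnahan \cite{C1,C2,C4} proved the whole conjecture.
Carnahan's proof obtains Hecke identities from the no-ghost theorem, Borcherds
products and twisted denominator formulas. It then deduces genus zero by
extending the theory of modular equations of Cummins and Gannon \cite{CG}.

Here we obtain the results of \cite{IT2} directly from the modular properties
that \cite{IT2} takes as its starting point. Let $Z$ be the GMF and $P_n$ its
$n$th Faber polynomial. If the expansions of $Z$ at the singular cusps agree up
to a certain order, then $P_n(Z)$ and the $n$th Hecke sum of $Z$ have the same
poles. Their difference is therefore constant, and this says precisely that the
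expansions agree to one more order. So all the expansions coincide, and $Z$ is
a hauptmodul. This argument is the same for every $p\geq5$ and uses no
character table. Borcherds' theorem enters, as in \cite{IT2}, only through the
Thompson series of prime order.

The aim of identifying the singular cusps comes from \cite{T1,IT1,IT2}, and the
twisted Hecke operators from Ganter \cite{G}, Tuite \cite{T2} and Carnahan
\cite{C1}. Comparing poles to prove Faber identities for a function already
known to be a hauptmodul is classical; see \cite{CuN,SS}. Closest to our method
is \cite{T2}, where the Faber identities for GMFs are conjectured and where it
is suggested that such identities, combined with modularity, should lead more
directly to genus zero. The step that we have not found in the literature is
the induction, which proves the identities and the genus zero property
together.

One correction is needed. The class structure assumed for $p=13$ in
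\cite[Proposition 4]{IT2} never occurs, so that proposition is true only
vacuously. We determine the actual GMF, which is a rational hauptmodul.

Section 2 records the standard orbifold properties of GMFs. Section 3 proves
the genus zero property (Theorem \ref{main}), classifies the irrational GMFs
(Theorem \ref{class}) and lists their fixing groups.

\section{Generalised Moonshine}

\subsection{The Moonshine Module and its twisted sectors}

Write $e(x)=e^{2\pi ix}$, $q=e(\tau)$ for $\tau$ in the upper half plane
$\mathbf H$, and $\Gamma=SL(2,\mathbf Z)$, with generators $S=\mat0{-1}10$ and
$T=\mat1101$. Fix a prime $p\geq5$ and put $t=e(\tau/p)$ and $\omega=e(1/p)$.

Let $V$ be the Moonshine Module. We call the eigenvalues of $L_0-1$ energies.
The only states of non-positive energy in $V$ are the multiples of the vacuum,
which has energy $-1$. For $u\in\M$ of order $p$, the Thompson series
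$T_u=\mathrm{Tr}_V(uq^{L_0-1})$ is a hauptmodul for $\Gamma_0(p)+$ or for
$\Gamma_0(p)$ \cite{CN,B}. In the first case $u$ is called Fricke, written
$u=p+$. Thus
\begin{equation}\label{thompson}
T_u(-1/\tau)=\begin{cases}
T_u(\tau/p)=t^{-1}+0+O(t)&\text{if $u$ is Fricke,}\\
\text{a power series in $t$}&\text{otherwise.}
\end{cases}
\end{equation}
As $T_u$ has rational coefficients, all generators of $\langle u\rangle$ are of
the same type.

By \cite{DLM} there is a unique irreducible $u$-twisted module $V(u)$, and its
graded dimension is a constant multiple of $T_u(-1/\tau)$. Every element of the
centraliser $C_u$ has a lift to $V(u)$, unique up to a scalar. We label the
sectors so that $e(-L_0)$ is a lift of $u$.

\subsection{Properties of Generalised Moonshine Functions}

From now on $g=p+$, and $h\in C_g\setminus\langle g\rangle$ has order $p$. Put
$E=\langle g,h\rangle\cong\mathbf Z_p\times\mathbf Z_p$. Following \cite{IT2},
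$\Gamma$ acts on the right on pairs in $E$ by
\[
(u,v)\gamma=(u^av^{-c},\,u^{-b}v^d),\qquad\gamma=\mat abcd .
\]
The next lemma states the properties on which \cite[Section 2.3]{IT2} is based.
They now follow from general orbifold theory, and we include the derivation
only to fix the phases.

\begin{lem}\label{orb}
For each $u\in E$ the lifts can be chosen to form a representation of $E$ on
$V(u)$, the given one when $u=1$, so that the holomorphic functions
$Z(u,v;\tau)=\mathrm{Tr}_{V(u)}(vq^{L_0-1})$ have the following properties.
\begin{enumerate}
\item[(i)] For all $\gamma\in\Gamma$,
\begin{equation}\label{mod}
Z(u,v;\gamma\tau)=Z((u,v)\gamma;\tau).
\end{equation}
\item[(ii)] If $u\neq1$ is non-Fricke, then $V(u)$ has no states of negative
energy.
\item[(iii)] If $u$ is Fricke, the states of non-positive energy in $V(u)$ form
a line of energy $-1/p$. The group $E$ acts on this line by a character
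$\phi_u$ with $\phi_u(u)=\omega$. Hence $Z(u,v;\tau)=\phi_u(v)t^{-1}+0+O(t)$.
\item[(iv)] $\phi_g(h)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u\neq1$, the $L_0$-weights of $V(u)$ are positive and lie in
$\frac1p\mathbf Z$ by (\ref{thompson}). The lifts of $E$ to $V(u)$ commute,
because $e(-L_0)$ is a central lift of $u$ and $E/\langle u\rangle$ is cyclic.
We may therefore apply three general results.
\begin{itemize}
\item The fixed algebra $V^E$ is simple, regular and self-contragredient
\cite[Corollary 5.25]{CM}.
\item Each $V(u)$ is the sum of $p^2$ joint eigenspaces of the lifts, and these
are the distinct irreducible $V^E$-modules \cite[Theorems 3.1--3.3]{DRX}. They
have quantum dimension $1$ \cite[Theorem 4.4 and Section 5]{DRX}, so they are
simple currents \cite{DJX}.
\item These modules then form an abelian group $F$ under fusion. The weight
modulo $1$ is a quadratic form $Q$ on $F$ with non-degenerate bilinear form
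$B$, and the characters satisfy \cite[Section 3]{EMS}
\[
\mathrm{ch}_x(-1/\tau)=|F|^{-1/2}\sum_{x'\in F}e(-B(x,x'))\,\mathrm{ch}_{x'}(\tau).
\]
\end{itemize}
Since $pQ=0$, the group $F$ is a four-dimensional quadratic space over $\F$.
The summands of $V$ form a totally isotropic plane, which we identify with the
character group $\hat E$. The summands of $V(u)$ form a coset of $\hat E$. For
$x$ in this coset and $\chi\in\hat E$ we have $e(-B(x,\chi))=\chi(u)$, because
$e(-L_0)$ lifts $u$. Choose a totally isotropic complement of $\hat E$, and let
$x_u$ be its element in the coset of $V(u)$. Then
\[
e(-Q(x_u+\chi))=\chi(u),\qquad e(-B(x_u+\chi,\,x_y+\psi))=\chi(y)\psi(u).
\]
Let $v$ act on the summand $x_u+\chi$ by $\chi(v)$. The first formula says that
$u$ acts on $V(u)$ as $e(-L_0)$, which gives (\ref{mod}) for $T$. The second
gives (\ref{mod}) for $S$:
\[
Z(u,v;-1/\tau)=p^{-2}\sum_{\chi,y,\psi}\chi(vy)\psi(u)\,
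\mathrm{ch}_{x_y+\psi}(\tau)=Z(v^{-1},u;\tau).
\]
This proves (i). In particular $Z(u,1;\tau)=T_u(-1/\tau)$, so (ii) and (iii)
follow from (\ref{thompson}). Finally, multiply the action of $v$ on $V(u)$ by
$\varepsilon(u,v)$, where $\varepsilon$ is the alternating bicharacter of $E$
with $\varepsilon(g,h)=\phi_g(h)^{-1}$. This choice of discrete torsion
\cite{V} preserves (i)--(iii) and achieves (iv).
\end{proof}

By (iv), $Z(g,h;\tau)=t^{-1}+0+O(t)$ is the normalised GMF of \cite{IT2}. It is
the trace of the lift of $h$ that fixes the lowest state of $V(g)$. Such lifts
form a representation of $C_g$, so the GMF depends only on the $C_g$-conjugacy
class of $h$. By (\ref{mod}) it is invariant under the principal congruence
subgroup $\Gamma(p)$.

\section{Irrational GMFs for $g=p+$}

\subsection{Hecke sums}

For $n\geq1$ and $u,v\in E$, define the twisted Hecke sum \cite{G,T2,C1}
\[
Z_n(u,v;\tau)=\sum_{\substack{ad=n\\ d>0}}\ \sum_{b=0}^{d-1}
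Z\Big(u^d,\,u^bv^a;\,\frac{a\tau+b}{d}\Big).
\]

\begin{lem}\label{hecke}
The functions $Z_n$ satisfy (\ref{mod}). If $u\neq1$ is non-Fricke, then
$Z_n(u,v;\tau)$ is bounded as $\mathrm{Im}\,\tau\to\infty$. If $u$ is Fricke,
then
\[
Z_n(u,v;\tau)=\phi_u(v)^n\,t^{-n}+0+O(t).
\]
\end{lem}

\begin{proof}
Let $\Lambda\subset\mathbf C$ be a lattice with basis $\lambda_1,\lambda_2$,
where $\lambda_1/\lambda_2\in\mathbf H$, and let $\rho:\Lambda\to E$ be a
homomorphism. Equation (\ref{mod}) says exactly that
$Z(\rho(\lambda_2),\rho(\lambda_1);\lambda_1/\lambda_2)$ is independent of the
basis. The sublattices of index $n$ in $\mathbf Z\tau+\mathbf Z$ have bases
$a\tau+b,\,d$. So $Z_n$ is the sum of this invariant over those sublattices,
with $\rho(\tau)=v$ and $\rho(1)=u$, and it too satisfies (\ref{mod}). In
particular it has an expansion in $t$.

Fix $a$ and $d$. Terms of non-positive order in $t$ come only from states of
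non-positive energy in $V(u^d)$. There are three cases.

If $p\mid d$, the only such state is the vacuum of $V$. It contributes
$q^{-a/d}\sum_be(-b/d)$, which vanishes since $d>1$.

If $p\nmid d$ and $u$ is non-Fricke, there are no states of negative energy.

If $p\nmid d$ and $u$ is Fricke, there is one such state, of energy $-1/p$.
Write $dd'=1+p\ell$. On this state $u^d$ acts as $\omega$, so $u$ acts as
$e(d'/p)$. Its contribution is
\[
\phi_{u^d}(v)^a\,t^{-a/d}\sum_{b=0}^{d-1}e\Big(\frac{bd'}p-\frac b{dp}\Big)
=\phi_{u^d}(v)^a\,t^{-a/d}\sum_{b=0}^{d-1}e\Big(\frac{b\ell}{d}\Big).
\]
As $\ell$ is coprime to $d$, this vanishes unless $d=1$, when it equals
$\phi_u(v)^nt^{-n}$.
\end{proof}

\subsection{The Genus Zero Property}

\begin{thm}\label{main}
The GMF $Z(g,h;\tau)$ is a hauptmodul. Its fixing group in $SL(2,\mathbf R)$ is
\[
\Gamma_{h,g}=\{\gamma\in\Gamma\mid (g,h)\gamma=(u,v)\text{ with $u$ Fricke and }
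\phi_u(v)=1\}.
\]
\end{thm}

\begin{proof}
Call the displayed set $R$; we do not yet know that it is a group. Abbreviate
$Z=Z(g,h;\cdot)$ and $Z_n=Z_n(g,h;\cdot)$. Both functions are holomorphic on
$\mathbf H$ and $\Gamma(p)$-invariant.

Consider a cusp $\gamma\infty$, with $(g,h)\gamma=(u,v)$. If $u$ is non-Fricke,
then $Z$ and $Z_n$ are bounded there. If $u$ is Fricke, we may take
$\gamma\in R$, because passing from $\gamma$ to $\gamma T$ multiplies
$\phi_u(v)$ by $\omega^{-1}$. For all $\gamma\in R$, Lemmas \ref{orb} and
\ref{hecke} give
\begin{equation}\label{cusp}
Z(\gamma\tau)=t^{-1}+O(t),\qquad Z_n(\gamma\tau)=t^{-n}+O(t).
\end{equation}

We show by induction on $n$ that $Z(\gamma\tau)=Z(\tau)+O(t^n)$ for all
$\gamma\in R$. For $n=1$ this follows from (\ref{cusp}). For $n\geq2$, the
inductive hypothesis lets us write
\[
Z(\gamma\tau)=Z(\tau)+\kappa_\gamma t^{n-1}+O(t^n).
\]
Let $P_n$ be the Faber polynomial of $Z$, that is, the monic polynomial of
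degree $n$ with $P_n(Z(\tau))=t^{-n}+O(t)$. Expand $P_n$ about $Z(\tau)$. We
have $P_n'(Z(\tau))=nt^{1-n}+O(t^{2-n})$, and the Taylor term of order $j\geq2$
is $O(t^{(j-1)n})$. Hence
\[
P_n(Z(\gamma\tau))=t^{-n}+n\kappa_\gamma+O(t).
\]
By (\ref{cusp}), the function $P_n(Z)-Z_n$ is therefore bounded at every cusp,
and so it is constant. Its value at $\gamma\infty$ is $n\kappa_\gamma$, and its
value at $\infty$ is $0$. Thus $\kappa_\gamma=0$, which completes the
induction.

It follows that every $\gamma\in R$ fixes $Z$. Conversely, if $\gamma\in\Gamma$
fixes $Z$, the leading term of $Z(\gamma\tau)$ shows that $\gamma\in R$. So $R$
is a group. All the singular cusps are $R$-equivalent to $\infty$, and $\infty$
has width $p$, since $T^j\in R$ only when $p\mid j$. Hence $Z$ has a single
simple pole on the compactification of $\mathbf H/R$, and it is a hauptmodul.

Finally, an element of $SL(2,\mathbf R)$ that fixes $Z$ maps each $\tau$ into
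its own $R$-orbit. It then agrees with one element of $R$ at uncountably many
points, so it lies in $R$.
\end{proof}

\subsection{The fixing groups}

Now let $p=5,7,11$ or $13$. Then $C_g=\langle g\rangle\times G_g$, where $G_g$
is HN, He, $M_{12}$ or $L_3(3)$ respectively, and we take $h\in G_g$. The only
fact about conjugacy that we need for the classification is that $h$ is
conjugate in $G_g$ to $h^k$ for some $k\not\equiv1\pmod p$. One can take
$k=4,2,3,3$ respectively \cite{ATLAS}.

Let $K=\Gamma_{h,g}/\Gamma(p)\subset SL(2,p)$, and let $\Delta$ be the diagonal
subgroup of $SL(2,p)$. By Theorem \ref{main} and $\phi_u(u)=\omega$,
\begin{equation}\label{col}
\begin{gathered}
\text{$K$ has exactly one matrix with first column $(a,c)$ if $g^ah^{-c}$ is Fricke,}\\
\text{and none otherwise.}
\end{gathered}
\end{equation}

For $k\in\F^*$ put $\gamma*k=\mat a{kb}{c/k}d$, as in \cite{FMN,IT2}. If
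$(g,h)\gamma=(u,v)$, then $(g,h^k)(\gamma*k)=(u,v^k)$. So by Theorem \ref{main}
the group attached to $(g,h^k)$ is $K*k$. A normalised hauptmodul and its
fixing group determine each other, and therefore
\begin{equation}\label{gal}
Z(g,h^k;\tau)=Z(g,h;\tau)\iff K*k=K .
\end{equation}
The functions $Z(g,h^k;\tau)$ are the algebraic conjugates of $Z(g,h;\tau)$.
Thus the GMF is rational if and only if $K*k=K$ for all $k$.

\begin{lem}\label{diag}
$K$ contains $\Delta$. If $h$ is Fricke, then $K$ also contains $S$.
\end{lem}

\begin{proof}
Take $k\neq1$ with $h^k$ conjugate to $h$ in $G_g$, so that $K*k=K$. For each
$a\neq0$ there is a matrix $\gamma=\mat ab0{1/a}$ in $K$. It has the same first
column as $\gamma*k$, so (\ref{col}) gives $b=kb$, and $b=0$. If $h$ is Fricke,
there is a matrix $\gamma=\mat0{-1}1d$ in $K$. Then $\gamma*k$ and
$\gamma\,\mathrm{diag}(1/k,k)$ have the same first column, so $d=kd$, and
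$d=0$.
\end{proof}

The elements $g^ah^{-c}$ with $ac\neq0$ fall into two sets $\mathcal S_1$ and
$\mathcal S_2$, according as $\leg{-ac}$ is $1$ or $-1$. For $p=5,7$ these are
the sets so named in \cite{IT2}. For $\sigma=\pm1$ and $w\in\F$ put
\[
D(\sigma,w)=\Big\{\mat abcd\in SL(2,p)\ \Big|\ \leg{-ac}=\sigma,\ ad+bc=w\Big\}.
\]
A matrix in this set is determined by its first column, since $ad-bc=1$.
Multiplication by $\Delta$ on the two sides preserves $\sigma$ and $w$, and it
is transitive on the first columns with given $\sigma$. So $D(\sigma,w)$ is a
double coset of $\Delta$, made up of $m=(p-1)/2$ left cosets. By (\ref{col})
and Lemma \ref{diag}, each $\mathcal S_i$ is wholly Fricke or wholly
non-Fricke. Moreover $K$ is the union of $\Delta$, of $S\Delta$ if $h$ is
Fricke, and of one set $D(\sigma,w)$ for each Fricke $\mathcal S_i$. It remains
to find $w$.

\begin{thm}\label{class}
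The GMF $Z(g,h;\tau)$ is irrational in exactly the following cases.
\begin{enumerate}
\item[(a)] $p=5$ or $7$, $h$ is non-Fricke, and exactly one of
$\mathcal S_1,\mathcal S_2$ is Fricke. Then
\[
K=\Delta\cup D(\sigma,2),
\]
where $\sigma=1$ if $\mathcal S_1$ is Fricke and $\sigma=-1$ if $\mathcal S_2$
is Fricke.
\item[(b)] $p=7$ or $11$, and $h,\mathcal S_1,\mathcal S_2$ are all Fricke. Then
\[
K=\Delta\cup S\Delta\cup D(1,w)\cup D(-1,-w),
\]
where $w=\pm2$ for $p=7$ and $w=\pm3$ for $p=11$.
\end{enumerate}
In each case $K*k=K$ if $\leg k=1$, while $*k$ exchanges the two possible groups
if $\leg k=-1$. For $p=13$ neither class structure occurs.
\end{thm}

\begin{proof}
We first dispose of the other class structures. If neither $\mathcal S_i$ is
Fricke, then $K$ is $\Delta$ or $\Delta\cup S\Delta$. If both are Fricke and
$h$ is not, then $K$ preserves the line $a=0$ of columns missing from
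(\ref{col}). Having order $p(p-1)$, it is the lower triangular group. These
three groups are fixed by every $*k$, so their GMFs are rational. If $h$ and
exactly one $\mathcal S_i$ were Fricke, then $|K:\Delta|=m+2$ would divide
$|SL(2,p):\Delta|=p(p+1)$, which is false for all four primes.

This leaves the class structures in (a) and (b), which we consider for all four
primes. Let $SL(2,p)$ act on $\F[X,Y]$ by $X\mapsto aX+cY$, $Y\mapsto bX+dY$.
Then $\Delta$ fixes $XY$, and for $1\leq j<m$ the form
\[
\Phi_j=\sum_{\gamma\in K/\Delta}\big((aX+cY)(bX+dY)\big)^j
\]
is $K$-invariant. Since $2j<p-1$, invariance under $\Delta$ makes $\Phi_j$ a
multiple of $(XY)^j$. But $K$ contains a matrix with $ac\neq0$, and such a
matrix does not fix $(XY)^j$. So $\Phi_j=0$.

Write $w_\gamma=ad+bc$, so that $4abcd=w_\gamma^2-1$. The coefficients of $XY$
in $\Phi_1$ and of $X^2Y^2$ in $\Phi_2$ give two equations in $\F$:
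\begin{equation}\label{sums}
\sum_{\gamma\in K/\Delta}w_\gamma=0,\qquad
\sum_{\gamma\in K/\Delta}(3w_\gamma^2-1)=0\quad\text{if }p\geq7 .
\end{equation}
Here $w_\gamma=1$ on $\Delta$, $w_\gamma=-1$ on $S\Delta$, and $2m=-1$ in $\F$.

In structure (a), the first equation reads $1+mw=0$, so $w=2$. For $p\geq7$ the
second reads $2+11m=0$, which forces $p=7$.

In structure (b), the first equation shows that the two double cosets have
opposite values $\pm w$. For $p\geq7$ the second reads $4+2m(3w^2-1)=0$, that
is, $3w^2=5$. The solutions are $\pm2$ modulo $7$ and $\pm3$ modulo $11$, and
there are none modulo $13$. For $p=5$, the group $K/\{\pm1\}$ has order $12$ in
$L_2(5)\cong A_5$. It is therefore the normaliser of its four-group
$(\Delta\cup S\Delta)/\{\pm1\}$, so it is fixed by every $*k$ and the GMF is
rational.

Lastly, $D(\sigma,w)*k=D\big(\leg k\sigma,w\big)$. This gives the stated action
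of $*k$, and by (\ref{gal}) the GMFs in (a) and (b) are irrational.
\end{proof}

\subsubsection{Irrational GMFs for $p=5,7,11$}

\begin{prop}\label{table}
Each irrational GMF is the hauptmodul for the preimage in $\Gamma$ of a group in
Table 1. Here $K=\langle\Delta,\alpha\rangle$ in the first four rows and
$K=\langle\Delta,S,\alpha\rangle$ in the last four. The two groups in each pair
of rows are isomorphic and belong to algebraically conjugate GMFs.
\end{prop}

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
$p$ & Fricke elements outside $\langle g\rangle$ & $\alpha$ mod $p$ &
$(\sigma,w)$ for $\alpha$ & $K/\{\pm1\}$\\ \hline
5 & $\mathcal S_1$ & $\mat2{-1}22$ & $(1,2)$ & $D_3$\\
5 & $\mathcal S_2$ & $\mat2312$ & $(-1,2)$ & $D_3$\\ \hline
7 & $\mathcal S_1$ & $\mat32{-5}{-3}$ & $(1,2)$ & $A_4$\\
7 & $\mathcal S_2$ & $\mat3{-2}5{-3}$ & $(-1,2)$ & $A_4$\\ \hline
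7 & all & $\mat32{-5}{-3}$ & $(1,2)$ & $S_4$\\
7 & all & $\mat{-4}1{-5}1$ & $(1,-2)$ & $S_4$\\ \hline
11 & all & $\mat11{-2}{-1}$ & $(-1,-3)$ & $A_5$\\
11 & all & $\mat15{-2}{-9}$ & $(-1,3)$ & $A_5$\\ \hline
\end{tabular}

\smallskip
Table 1. Fixing groups of the irrational GMFs.
\end{center}

\begin{proof}
Compare the values $(\sigma,w)$ with Theorem \ref{class}. In case (a) we have
$K=\Delta\cup\Delta\alpha\Delta$. In case (b), $w_{S\alpha}=-w_\alpha$, so
$\alpha$ and $S\alpha$ represent the two sets $D(1,w)$ and $D(-1,-w)$. Paired
rows are related by $*k$. The groups $K/\{\pm1\}$ have orders $6,12,24,60$,
which identify them in Dickson's list of subgroups of $L_2(p)$ \cite{D}.
\end{proof}

These are the groups of \cite[Propositions 1--3]{IT2}, with the same
generators. The first two matrices are $TS\,\mathrm{diag}(2,3)\,T$ and
$T^2ST^2$. Passing to $Z(g,h;p\tau)$ replaces $\mat abcd$ by
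$\mat a{b/p}{pc}d$, and turns the preimage of $\Delta$ into $\Gamma_0(p^2)$.
The last two pairs then become the groups denoted $7||7+$ and $11||11+$.

\begin{cor}
Let $Z(g,h;\tau)$ be irrational and let $a,d\in\F^*$. Then
$Z(g^a,h^d;\tau)=Z(g,h;\tau)$ if and only if $\leg{ad}=1$. The fixing group of
$Z(g,h;p\tau)$ contains $\Gamma_0(p^2)$.
\end{cor}

\begin{proof}
We have $(g^a,h^d)=(g,h^{ad})\,\mathrm{diag}(a,1/a)$ and $\Delta\subset K*ad$.
Hence $Z(g^a,h^d;\tau)=Z(g,h^{ad};\tau)$, and (\ref{gal}) and Theorem
\ref{class} apply. The last statement follows from Lemma \ref{diag}.
\end{proof}

\noindent\textbf{Remark.} Every row of Table 1 occurs. For $p=11$ this holds
because all Monster elements of order $11$ are Fricke. For $p=5,7$, let
$a_1(h)$ be the coefficient of $t$ in the GMF. It is a character of $G_g$ of
degree $134$ or $51$ respectively \cite{CN}. By Theorem \ref{main} the GMF is
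univalent in $0<|t|<e^{-2\pi/p}$, so the area theorem gives
$|a_1(h)|\leq e^{4\pi/p}<13$. The character is therefore non-trivial, and by
\cite{ATLAS} its constituents have degrees $1+133$, or $51$. It takes two
distinct irrational values on the classes $5C,5D$ of HN, and four on the
classes $7A,7B,7D,7E$ of He. These account for the first six rows.

\subsubsection{The GMF for $p=13$}

\begin{prop}\label{thirteen}
Let $g=13+$ and let $h\in L_3(3)$ have order $13$. Then every element of
$E\setminus\langle h\rangle$ is Fricke, $h$ is non-Fricke, and
\[
Z(g,h;13\tau)=\frac{\eta(\tau)^2}{\eta(13\tau)^2}+2
\]
is the normalised hauptmodul for $\Gamma_0(13)$.
\end{prop}

\begin{proof}
The Sylow $13$-subgroups of $\M$ have order $13^3$, and those of $C_g$ have
order $13^2$. So $E$ is normal in a group of order $13^3$ that does not
centralise $g$, and hence does not normalise $\langle g\rangle$. Thus $E$
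contains at least $13$ Fricke subgroups of order $13$, that is,
$|K:\Delta|\geq13$. By the proof of Theorem \ref{class}, $K$ must be the lower
triangular group. Passing to $Z(g,h;13\tau)$ turns its preimage into
$\Gamma_0(13)$, whose normalised hauptmodul is the stated eta quotient
\cite{CN}.
\end{proof}

Proposition 4 of \cite{IT2} assumes that only a quarter of the elements
$g^ah^b$ with $ab\neq0$ are Fricke, and deduces a fixing group with image $A_4$
in $L_2(13)$. Proposition \ref{thirteen} shows that this hypothesis is never
satisfied. The modular curve of that group in fact has genus $3$; it is the
curve $X_{S_4}(13)$ of \cite{BC}. So the genus zero property does hold for
$L_3(3)$, but with the fixing group found above.

\section{Conclusions}

For commuting elements of the same prime order $p\geq5$, the genus zero property
follows from modularity, the lowest terms of the twisted sectors, and one
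induction. The fixing groups of the irrational GMFs are then determined by the
two sums (\ref{sums}). Each group determines its normalised hauptmodul, and we
have not repeated the explicit expansions given in \cite{IT2}. For elements of
composite order or of order $2$ or $3$, which we have not considered, the genus
zero property is covered by Carnahan's theorem \cite{C4}.

\end{document}
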